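\documentclass{amsart}

\usepackage{amsmath,amssymb,mathrsfs,enumerate}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\A}{\mathbb{A}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sK}{\mathscr{K}}
\newcommand{\sN}{\mathscr{N}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\V}{\mathscr{V}}
\newcommand{\W}{\mathscr{W}}
\newcommand{\oR}{\mathsf{R}}
\newcommand{\oS}{\mathsf{S}}
\newcommand{\oE}{\mathsf{E}}
\newcommand{\oG}{\mathsf{G}}
\newcommand{\oH}{\mathsf{H}}
\newcommand{\oL}{\mathsf{L}}
\newcommand{\oN}{\mathsf{N}}
\newcommand{\oU}{\mathsf{U}}
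\newcommand{\sg}{\sigma}
\newcommand{\sub}{\subseteq}
\newcommand{\join}{\bigvee}
\newcommand{\meet}{\bigwedge}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\nle}{\nleqslant}

\begin{document}

\title[A canonical lattice identity]{A canonical lattice identity whose variety is not elementarily generated}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Goldblatt proved that the stable set lattices of an elementary class of polarities generate a variety that is closed under canonical extensions. We show that the converse fails for lattices without additional operations, and that it fails for a variety defined by one identity. The proof has two parts. The first is a finite set of axioms for distributive lattices with operators, modelled on the weak pigeonhole principle, that is preserved by canonical extensions but not by ultraproducts of finite frames. The second is an effective translation of such axioms into a single lattice identity, which preserves and reflects canonicity. The translation also shows that no algorithm decides whether a lattice identity is canonical.
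\end{abstract}

\maketitle

\section{A theorem of Fine and its converse}\label{sec1}

J\'onsson and Tarski \cite{JT} embedded each Boolean algebra with operators (BAO) into a complete one, now called its canonical extension. The construction was carried over to distributive lattices with operators by Gehrke and J\'onsson \cite{GJ}, and to arbitrary bounded lattices by Gehrke and Harding \cite{GH}. A variety is \emph{canonical} if it is closed under this construction, and an identity is canonical if the variety it defines is. The question of which identities are canonical is already substantial for lattices with no further operations: every finitely generated variety of lattices is canonical \cite{GH}, but the modular law is not \cite{Har}.

The most general explanation known for canonicity is first-order definability. Fine \cite{Fine} showed that the modal logic of an elementary class of Kripke frames is canonical, and Goldblatt \cite{Gold89} extended this to varieties of BAO's. For lattices the part of a frame is played by a \emph{polarity} $P$, a binary relation between two sets, whose stable sets form a complete lattice $P^+$. The main theorem of \cite{Gold18} is that
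\begin{enumerate}
\item[(1)] if a class $\cS$ of polarities is closed under ultraproducts, then the variety generated by $\cS^+=\{P^+:P\in\cS\}$ is canonical.
\end{enumerate}
We call a variety of this form \emph{elementarily generated}. By \cite[Theorem 7.3]{Gold18} it makes no difference if $\cS$ is required to be an elementary class.

Fine asked whether his theorem has a converse. After three decades Goldblatt, Hodkinson and Venema \cite{GHV1,GHV2} answered this negatively, with varieties of BAO's built from graphs of large girth and large chromatic number; see \cite{GoldFine} for the history. Their work does not decide the converse of (1), since its axioms depend on complements and on additional operators. Moreover its varieties are presented by infinite lists of axioms. We know of no published counterexample among lattices, and of no finitely axiomatised one even among BAO's. Here we prove that
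\begin{enumerate}
\item[(2)] there is a canonical lattice identity whose variety is not elementarily generated;
\item[(3)] there is no algorithm that decides whether a given lattice identity is canonical.
\end{enumerate}
These are Theorems \ref{main} and \ref{undec}. So even for a single identity in $\land$ and $\lor$, canonicity need not come from any first-order condition on polarities. A finitely axiomatised counterexample among BAO's is obtained along the way (Corollary \ref{bao}). Results like (3) are familiar for modal axioms \cite[Chapter 17]{CZ}.

From \cite{GHV1} we take the strategy of finding a property that passes to canonical extensions but is lost in an ultraproduct of finite frames. In place of chromatic number we use the pigeonhole principle. What makes finitely many axioms suffice is a self-strengthening of that principle, adapted from the proof of the weak pigeonhole principle in bounded arithmetic by Paris, Wilkie and Woods \cite{PWW}. The passage to lattices is a simulation in the spirit of Thomason \cite{Tho}. Its main difficulty is that a variety contains all sublattices of its members, including those in which the simulation has been destroyed. We arrange that all of these satisfy one fixed canonical identity. The finite basis argument then uses familiar tools: J\'onsson's Lemma \cite{Jon}, projective finite lattices as in \cite{McK}, and the link between tolerances and polynomials \cite{Kin}.

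The paper is organised as follows. Section \ref{sec2} recalls what is needed about canonical extensions and polarities, and derives a necessary condition for elementary generation. Section \ref{sec3} gives the pigeonhole axioms. Section \ref{sec4} encodes operators in lattices, Section \ref{sec5} deals with the sublattices, and Section \ref{sec6} reduces the resulting variety to one identity. Section \ref{sec7} draws the conclusions.

\section{Canonical extensions and polarities}\label{sec2}

Lattices are bounded, and their homomorphisms and sublattices respect $0$ and $1$ unless we say otherwise. If $\LL$ is a sublattice of a complete lattice, an element of the latter is \emph{closed} if it is a meet of elements of $\LL$, and \emph{open} if it is a join of such elements. The \emph{canonical extension} $\LL^\sg$ is the complete extension of $\LL$, unique up to isomorphism, that is
\begin{itemize}
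\item \emph{dense}: each element is a join of closed elements and a meet of open ones;
\item \emph{compact}: if $F\sub\LL$ is down-directed, $I\sub\LL$ is up-directed and $\meet F\le\join I$, then some member of $F$ is below some member of $I$.
\end{itemize}
Compactness continues to hold when $F$ consists of closed elements and $I$ of open ones. A finite lattice is its own canonical extension. We use two results of Gehrke and Harding \cite{GH}. First, a homomorphism $f$ extends to a complete homomorphism $f^\sg$, which is injective or surjective when $f$ is. Secondly,
\begin{equation}\label{gen}
\parbox{.8\linewidth}{a class of lattices, or of BAO's, that is closed under ultraproducts and canonical extensions generates a canonical variety.}
\end{equation}
We also use J\'onsson's Lemma \cite{Jon}. If a class of lattices, possibly with extra constants, is closed under ultraproducts, then each subdirectly irreducible member of the variety it generates is a homomorphic image of a subalgebra of a member of the class.

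A \emph{MacNeille completion} of $\LL$ is a complete extension in which $\LL$ is both join-dense and meet-dense. A polarity $P=(X,Y,R)$ has $R\sub X\times Y$. Its \emph{stable sets} are the subsets of $X$ of the form $\{x: xRy\text{ for all }y\in B\}$ with $B\sub Y$, and $P^+$ is the lattice of these. The following facts come from \cite{Gold18}.
\begin{enumerate}[(a)]
\item There is an embedding $\prod_U(P_i^+)\to(\prod_UP_i)^+$, and it is a MacNeille completion.
\item Each polarity $P$ has an ultrapower $P'$ such that $(P^+)^\sg$ has a complete lattice embedding into $(P')^+$.
\end{enumerate}
The embedding in (a) is \cite[Theorem 5.3]{Gold18}. Its density is proved in \cite[Theorem 6.1]{Gold18} for ultrapowers, and the same reason applies in general. By \L o\'s's Theorem, the image contains the stable sets determined by single elements of $X$ or of $Y$, and these are join-dense and meet-dense respectively. Fact (b) is \cite[Theorem 6.2]{Gold18}, whose embedding is the complete one constructed in \cite{GHV3}.

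\begin{lemma}\label{nec}
Let $\V$ be an elementarily generated variety of lattices, let $\LL_n$ $(n<\omega)$ be finite subdirectly irreducible members of $\V$, and let $U$ be an ultrafilter on $\omega$. Then the MacNeille completion of $\prod_U\LL_n$ is in $\V$.
\end{lemma}

\begin{proof}
Let $\cS$ be closed under ultraproducts, with $\cS^+$ generating $\V$. By J\'onsson's Lemma and (a), $\LL_n$ is a homomorphic image of a sublattice of $P_n^+$ for some $P_n\in\cS$. Taking canonical extensions and applying (b), we can choose $P_n$ so that there is a complete homomorphism $f_n$ from a complete sublattice of $P_n^+$ onto $\LL_n$. Let $\beta_na$ and $\alpha_na$ be the least and greatest members of $f_n^{-1}\{a\}$. Then $\beta_n\colon\LL_n\to P_n^+$ preserves all joins, so it has an upper adjoint. Dually $\alpha_n$ has a lower adjoint. Also $\beta_na\le\alpha_nb$ iff $a\le b$.

Put $\LL=\prod_U\LL_n$ and $\M=\prod_U(P_n^+)$. The induced maps $\beta,\alpha\colon\LL\to\M$ inherit these three properties. Let $\overline\LL$ and $\overline\M$ be the MacNeille completions, and note that $\overline\M\in\V$ by (a). For $x\in\overline\LL$ define, in $\overline\M$,
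\[
\overline\beta x=\join\{\beta a:x\ge a\in\LL\},\qquad
\overline\alpha x=\meet\{\alpha b:x\le b\in\LL\}.
\]
By density, $\overline\beta x\le\overline\alpha y$ iff $x\le y$. If $g$ is the upper adjoint of $\beta$ and $c\in\M$, then $\overline\beta x\le c$ iff $x\le gc$. As $\M$ is meet-dense, it follows that $\overline\beta$ preserves joins. Dually, $\overline\alpha$ preserves meets. So the intervals $[\overline\beta x,\overline\alpha x]$ are non-empty and pairwise disjoint, their union is a sublattice of $\overline\M$, and sending each interval to its index $x$ is a homomorphism of this sublattice onto $\overline\LL$.
\end{proof}

\section{A canonical pigeonhole principle}\label{sec3}

A \emph{serial algebra} is a non-trivial bounded distributive lattice with finitely many unary operators, each preserving $\lor$, $0$ and $1$. A \emph{frame} $F$ is a non-empty set with one binary relation for each operator, such that every point has a successor under each relation. Its powerset is a serial algebra $F^+$, in which $fX$ is the set of points having an $f$-successor in $X$. We write $f(x)$ for the set of $f$-successors of $x$. A \emph{bounded axiom} is an implication whose conclusion is an equation or inequality and whose premisses, if any, have the form $t=0$ or $t=1$.

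The canonical extension $\A^\sg$ of a serial algebra is the lattice of up-sets of prime filters of $\A$. Its operators are given by the relations in which $y$ is an $f$-successor of $x$ iff $fa\in x$ for all $a\in y$. Each $f(x)$ is a non-empty down-set. Every equation or inequality valid in $\A$ is valid in $\A^\sg$ \cite{GJ}.

Let $\sP$ be the class of serial algebras with nine operators $\oR$, $\oS$, $\oE$, $\oG$, $\oH$, $\oL_0$, $\oL_1$, $\oN_0$, $\oN_1$ that satisfy the following bounded axioms.
\begin{enumerate}[({P}1)]
\item $\oR\oS p\le\oS p$.
\item $\oG\oS p\le\oS(\oN_0p\lor\oN_1p)$.
\item $\oN_ip\land\oE\oN_ip\le\oN_i(p\land\oE p)$, for $i=0,1$.
\item $\oL_0p\lor\oL_1p\le\oR p$.
\item $\oH\oR^8\oG p\land\oL_0\oS q\land\oL_1\oS q\le\oR p\lor\oL_0\oS(q\land\oE q)$.
\item If $p\land\oE p=0$ and $q\lor\oS p=1$, then $\oR q=1$.
\end{enumerate}
Call $p$ \emph{independent} if $p\land\oE p=0$. Think of the $\oR$-successors of a point as pigeons, of the $\oS$-successors of a pigeon as its possible placements, and of $\oE$ as collision of placements. In a frame, (P6) says that no independent set places all the pigeons of a point. Axiom (P5) says that each such problem is either trivial or reduces to smaller ones. The reduction rests on a simple observation.

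\begin{lemma}\label{descent}
Let $\oR$ be a binary relation and $Z_1,\dots,Z_c$ be sets with $\oR Z_k\sub Z_k$. If all $\oR^c$-successors of some point $o$ lie in $Z_1\cup\dots\cup Z_c$, then $\oR(o')\sub Z_k$ for some $o'$ and some $k$.
\end{lemma}

\begin{proof}
Use induction on $c$, the case $c=1$ being immediate. If $\oR(o)\sub Z_c$ we are done. Otherwise take $b\in\oR(o)-Z_c$. No $\oR^{c-1}$-successor of $b$ lies in $Z_c$, so the induction hypothesis applies to $b$ and $Z_1,\dots,Z_{c-1}$.
\end{proof}

\begin{theorem}\label{Pcan}
$\sP$ is closed under canonical extensions.
\end{theorem}

\begin{proof}
Let $\A\in\sP$. Then (P1)--(P5) hold in $\A^\sg$. For (P6) it suffices to show that there is no prime filter $o$ and independent $X\in\A^\sg$ with $\oR(o)\sub\oS X$. Suppose that there is such a pair.

Each $x\in X$ contains an independent element of $\A$. For otherwise the elements $a\land\oE a$ with $a\in x$ form a down-directed set of non-zero elements, and so belong to a prime filter $y$. Then $y\supseteq x$ and $x\in\oE(y)$, giving $y\in X\cap\oE X$. Hence every member of $\oR(o)$ contains $\oS a$ for some independent $a\in\A$. Now $\oR(o)$ is the set of prime filters disjoint from the ideal $J_o=\{q:\oR q\notin o\}$. So $J_o$ and the elements $\oS a$, for independent $a$, generate the improper ideal. It follows that
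\begin{equation}\label{bad}
\oR(o)\sub\oS X\cap\oS a,
\end{equation}
where $a$ is a join of $m$ independent elements of $\A$ for some $m\ge1$. Among all triples $(o,X,a)$ of this kind, choose one with $m$ least.

If $m=1$, the prime filter theorem gives $q\in J_o$ with $q\lor\oS a=1$. Then $\oR q=1$ by (P6) for $\A$, contrary to $q\in J_o$. So $m>1$, and we can write $a=a_0\lor a_1$, where each $a_k$ is a join of fewer than $m$ independent elements.

By (P4) and \eqref{bad}, $o\in\oL_0\oS X\cap\oL_1\oS X$. Since $X$ is independent, (P5) shows that for every $Y\in\A^\sg$,
\begin{equation}\label{red}
o\in\oH\oR^8\oG Y\quad\text{implies}\quad o\in\oR Y.
\end{equation}
Fix $o_1\in\oH(o)$. Let $b$ be any $\oR^8$-successor of $o_1$, and take $b'\in\oG(b)$. Apply \eqref{red} to the up-set generated by $b'$. As $\oR(o)$ is a down-set, we get $b'\in\oR(o)$. Thus $b\in\oG\oS X\cap\oG\oS a$, and by (P2), $b$ lies in one of the eight sets
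\[
Z_{ijk}=\oS\oN_iX\cap\oS\oN_ja_k\qquad(i,j,k\in\{0,1\}).
\]
By (P1) each of these has $\oR Z_{ijk}\sub Z_{ijk}$. So Lemma \ref{descent} gives $o'$ and $i,j,k$ with $\oR(o')\sub Z_{ijk}$. But by (P3), $\oN_iX$ is independent and $\oN_ja_k$ is a join of fewer than $m$ independent elements of $\A$. This contradicts the choice of $m$.
\end{proof}

The infinite sets that arise as ultraproducts over $\omega$ of finite sets all have the same size, and so obey no pigeonhole principle. This gives the other half of the example.

\begin{theorem}\label{Pframes}
There are finite frames $F_n$ $(n<\omega)$ with $F_n^+\in\sP$, such that $(\prod_UF_n)^+\notin\sP$ for every non-principal ultrafilter $U$ on $\omega$.
\end{theorem}

\begin{proof}
Put $\ell=8^n$. We use binary strings, writing $t\sqsubseteq t'$ when $t$ is an initial segment of $t'$. The frame $F_n$ has three kinds of point:
\begin{itemize}
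\item \emph{nodes} $(t,d)$, with $|t|\le\ell$ and $0\le d\le n$;
\item \emph{placements} $[x,u]$, with $|x|=\ell$ and $|u|\le n$;
\item one further point $\infty$.
\end{itemize}
Successors are specified by
\begin{align*}
\oR(t,d)&=\{(t',d):t\sqsubseteq t',\ |t'|=|t|+8^d\} &&\text{if }|t|+8^d\le\ell,\\
\oS(t,d)&=\{[x,u]:t\sqsubseteq x,\ |u|=d\}\cup\{\infty\},\\
\oG(t,d)&=\{(t,d+1)\} &&\text{if }d<n,\\
\oH(t,d)&=\{(t,d-1)\} &&\text{if }d>0,\\
\oE[x,u]&=\{[x',u]:x'\ne x\},\\
\oN_i[x,u]&=\{[x,ui]\} &&\text{if }|u|<n.
\end{align*}
In all other cases the only successor under these relations is $\infty$. Call $(t,0)$ \emph{terminal} if $|t|<\ell$. At a terminal node put $\oL_i(t,0)=\{(ti,0)\}$, and elsewhere let $\oL_i$ agree with $\oR$.

Note that $\infty$ is an $\oS$-successor of every point and an $\oE$-successor of itself. Axioms (P1) and (P4) are now clear. (P2) holds because each placement in $\oS(t,d+1)$ is an $\oN_i$-successor of one in $\oS(t,d)$, while $\infty$ is its own $\oN_i$-successor. (P3) holds because $\oN_i$ is a function preserving $\oE$.

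For (P5), consider first a node $(t,d)$ with $d>0$. If $|t|+8^d\le\ell$, then the paths of shape $\oH\oR^8\oG$ from it end in $\oR(t,d)$. If not, they all end at $\infty$, which is then its $\oR$-successor. At any other non-terminal point, both $\oH$ and $\oR$ lead only to $\infty$. Finally let $(t,0)$ be terminal, and let $q$ meet both $\oS(t0,0)$ and $\oS(t1,0)$. Either $\infty\in q$, or $q$ contains placements $[x,\emptyset]$ and $[x',\emptyset]$ with $t0\sqsubseteq x$ and $t1\sqsubseteq x'$. In both cases $\oS(t0,0)$ meets $q\cap\oE q$.

For (P6), let $p$ be independent, so that $\infty\notin p$. We need each point $o$ to have an $\oR$-successor outside $\oS p$. If $\oR(o)=\{\infty\}$ this is clear. Otherwise $o=(t,d)$ has $2^{8^d}$ successors. If all were in $\oS p$, we could choose a placement $[x,u]\in p$ for each of them. The strings $x$ would be distinct, so by independence the strings $u$ would be too. But there are only $2^d$ strings of length $d$.

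Now let $F=\prod_UF_n$, and let $o\in F$ be given by the nodes $(\emptyset,n)$. Its $\oR$-successors correspond to the members of $\prod_U\{0,1\}^{8^n}$. This set and $\prod_U\{0,1\}^n$ both have size $2^{\aleph_0}$, so there is an injection $\varphi$ from the first into the second. The set $p$ of all placements $[x,\varphi x]$ is independent, and $\oR(o)\sub\oS p$. So (P6) fails in $F^+$ when $q$ is the complement of $\oS p$.
\end{proof}

\section{Lattices that encode operators}\label{sec4}

Fix a number $r\ge1$ of operators. It is convenient to replace them by closure operators first. A \emph{code} $\D$ is a distributive lattice with bounds $0$ and $e$, together with complementary non-zero elements $s,\bar s$ and closure operators $\gamma_0,\dots,\gamma_r$ that preserve $\lor$ and $0$, such that
\[
\gamma_0s=\gamma_0\bar s=e,\qquad \gamma_is=e\ \text{ and }\ \gamma_i\bar s=\bar s\quad(1\le i\le r).
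\]
All codes have the same least subalgebra $\D_\circ=\{0,s,\bar s,e\}$. The interval $[0,s]$ of a code is a serial algebra $A(\D)$ under the operators
\[
f_ia=s\land\gamma_0(\bar s\land\gamma_ia)\qquad(1\le i\le r).
\]
Conversely, a serial algebra $\A$ gives a code $D(\A)$ on $\A\times\A$, with $s=(1,0)$, $\bar s=(0,1)$ and
\[
\gamma_0(a,b)=(a\lor b,a\lor b),\qquad\gamma_i(a,b)=(a,b\lor f_ia).
\]
Then $A(D(\A))\cong\A$. If $\D$ is a code then so is $\D^\sg$, and $A(\D^\sg)\cong A(\D)^\sg$, because canonical extension respects composition of operators \cite{GJ}.

Let $Q(\D)$ be the disjoint union of $\D$, a new element $w$, and the \emph{branches}
\[
B_i=\{(i,d):d\in\D,\ \gamma_id=d\}\qquad(0\le i\le r).
\]
Order each branch by its second coordinate, and keep the order of $\D$. Put $d\le(i,d')$ iff $d\le d'$. Put $0<w<e$ and $w<(i,e)$. There are no other comparabilities. We write $c_i=(i,0)$ and $e_i=(i,e)$.

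Choose distinct integers $n_x\ge r+5$, one for each $x$ in the finite set $Q(\D_\circ)$. The lattice $L(\D)$ is obtained from $Q(\D)$ by adding a greatest element $1$ and, for each $x\in Q(\D_\circ)$, a further $n_x$ coatoms $p$, each having $x$ as the greatest element strictly below it. We write $p_*=x$, and let $C$ be the set of all these coatoms. Every element of $Q(\D)$ is below some $e_i$, and hence below at least $r+5$ coatoms.

That $L(\D)$ is a lattice is seen from the following description of its operations. $\D$ and the branches are closed under $\land$ and $\lor$, which are computed as in $\D$. The element $w$ is an atom, and
\begin{align*}
d\land(i,d')&=d\land d', & d\lor(i,d')&=(i,\gamma_id\lor d'),\\
(i,d)\land(j,d')&=d\land d', & (i,d)\lor(j,d')&=1 &&(i\ne j),\\
w\lor(i,d)&=e_i, & w\lor d'&=e &&(d'\ne0),\\
p\land y&=p_*\land y, & p\lor y&=1 &&(p\in C\text{ incomparable with }y).
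\end{align*}
In particular $\gamma_id=(d\lor c_i)\land e$. The construction $\D\mapsto L(\D)$ is a first-order interpretation, so it commutes with ultraproducts. It takes subalgebras to sublattices. By the \emph{pieces} of $L(\D)$ we mean $\D$, the branches, and the singletons of the remaining elements. There are finitely many pieces.

\begin{lemma}\label{Lsigma}
$L(\D)^\sg\cong L(\D^\sg)$.
\end{lemma}

\begin{proof}
The operators of $\D^\sg$ preserve all joins. So each piece of $L(\D^\sg)$ contains the joins and meets of its non-empty subsets, computed as in $\D^\sg$. Hence $L(\D^\sg)$ is complete.

For density, only the branches need attention. Let $(i,d)$ belong to one. It equals $c_i\lor d$, so is a join of closed elements. Given an open $o\ge d$ in $\D^\sg$, put $o'=\join\{\gamma_ia:a\in\D,\ \gamma_ia\le o\}$. If $k\le d$ is closed, then
\[
\meet\{\gamma_ia:k\le a\in\D\}=\gamma_i^\sg k\le d\le o,
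\]
so $k\le o'$ by compactness. Thus $d\le o'\le o$. It follows that $(i,d)$ is the meet of the open elements $(i,o')$.

For compactness, take a down-directed $F$ and an up-directed $I$ in $L(\D)$, with $x=\meet F\le\join I=y$. Passing to a coinitial and a cofinal subset, we may assume that each lies within one piece. If $y=1$, or if $x$ is $1$ or a coatom, there is nothing to prove. If $y$ is a coatom above $x\in Q(\D^\sg)$, replace $I$ by $\{y_*\}$. So assume that $x,y\in Q(\D^\sg)$. If $y=w$, then $x=w$ or $x=0$, and in the second case $0\in F$ by compactness of $\D^\sg$. If $x=w\ne y$, then $y\land e=e$, and compactness of $\D^\sg$ gives a member of $I$ above $e$. In the remaining cases $F\sub\D$, or $F$ and $I$ lie in the same branch. Compactness of $\D^\sg$ gives $a\in F$ and $b\in I$ with $a\land e\le b\land e$, and then $a\le b$.
\end{proof}

Every $L(\D)$ contains the finite lattice $\T=L(\D_\circ)$. Each element of $\T$ is a meet of coatoms, so $C$ generates $\T$. Since the numbers $n_x$ are distinct, an automorphism of $\T$ fixes $Q(\D_\circ)$ pointwise. It therefore extends to an automorphism of $L(\D)$.

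\begin{lemma}\label{tol}
A sublattice $\Theta$ of $\T\times\T$ that contains the diagonal and a pair $(x,y)$ with $y\nle x$ also contains $(0,1)$. Consequently $\T$ is simple, and whenever $x<y$ in $\T$ there is a unary polynomial $\pi$ over $\T$ with $\pi(x)=0$ and $\pi(y)=1$.
\end{lemma}

\begin{proof}
Take a coatom $p$ above $x$ but not above $y$. Joining with $p$ gives $(p,1)\in\Theta$. For any other coatom $q$, choose a coatom $q'\notin\{p,q\}$ with $q'_*=q_*$. Meeting $(p,1)$ with $q'$ and then joining with $q$ gives $(q,1)\in\Theta$. The meet of all these pairs is $(0,1)$. For the last assertion, let $\Theta$ consist of the pairs $(\pi(x),\pi(y))$.
\end{proof}

\begin{lemma}\label{simple}
If $\D$ is Boolean, then $L(\D)$ is simple.
\end{lemma}

\begin{proof}
Let a congruence identify $x<y$. It suffices to show that it identifies two elements of $\T$. If a coatom $p$ is above $x$ but not $y$, then $p$ is identified with $1$. Otherwise $x$ and $y$ lie below the same members of $\T$. Then both are in $\D$ or both are in one branch, and so $x\land e<y\land e$ in $\D$. As $\D$ is Boolean, $0$ is identified with a non-zero $d\in\D$. Hence $w$ is identified with $w\lor d=e$.
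\end{proof}

\section{An identity for the remaining sublattices}\label{sec5}

A sublattice of $L(\D)$ that does not contain $\T$ need not encode anything. We now show that all such sublattices lie in one finitely based canonical variety.

Let $m=|C|-1$. Using variables $x,x',z$ and $m$-tuples of variables $\vec y,\vec y\,'$, define terms
\begin{gather*}
v=x\land\meet_{k<l}(y_k\lor y_l),\qquad u=\join_k(v\land y_k),\\
t=x'\land\meet_{k<l}(y'_k\lor y'_l)\land(z\lor v).
\end{gather*}
Let $\W$ be the variety of lattices satisfying
\begin{equation}\label{W}
t\le\join_k(t\land y'_k)\ \lor\ \big(t\land(z\lor u)\big)\ \lor\ (t\land v).
\end{equation}
Say that an element $j$ \emph{bridges} an $m$-tuple $\vec y$ if $j\le y_k\lor y_l$ for all $k<l$, but $j\nle y_k$ for all $k$. Roughly, \eqref{W} says that one bridging element never depends on another.

\begin{lemma}\label{Wcan}
$\W$ is canonical.
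\end{lemma}

\begin{proof}
Let $\LL\in\W$. We use two consequences of density and compactness in $\LL^\sg$. First, if $j$ is closed, $o$ is open and $j\nle o$, then by Zorn's Lemma we can decrease $j$ to a minimal closed element not below $o$, or increase $o$ to a maximal open element not above $j$. Secondly, if a closed $j$ bridges a tuple $\vec y$ from $\LL^\sg$, then it bridges a tuple from $\LL$. Indeed, take open elements $o_k\ge y_k$ with $j\nle o_k$. Since $j\le o_k\lor o_l$, compactness gives $b_k\le o_k$ in $\LL$ with $j\le b_k\lor b_l$ for all $k<l$.

Suppose that \eqref{W} fails under some assignment in $\LL^\sg$. Choose an open $o$ above its right side and a closed $i\le t$ with $i\nle o$, taking $i$ minimal. Then $i$ is below neither $z\lor u$ nor $v$, and it bridges $\vec y\,'$. So it bridges a tuple $\vec b\,'$ from $\LL$.

Choose an open $o'\ge z\lor u$ that is maximal with $i\nle o'$. Since $i\le z\lor v$, we have $v\nle o'$. Choose a closed $j\le v$ that is minimal with $j\nle o'$. Then $j\nle u$, so $j$ bridges $\vec y$, and hence bridges a tuple $\vec b$ from $\LL$. Minimality of $j$ gives $j\land b_k\le o'$ for all $k$. Every open element above $o'\lor j$ is above $i$, by maximality of $o'$, so $i\le o'\lor j$. Also $i\nle j$, because $j\le v$.

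Now $j$ is the down-directed meet of the members of $\LL$ above it. By compactness one of these, say $a$, satisfies
\[
a\le b_k\lor b_l\quad(k<l),\qquad a\land b_k\le o'\quad(\text{all }k),\qquad i\nle a.
\]
Since $i\le o'\lor a$, there is $d\in\LL$ with $d\le o'$, $i\le d\lor a$, and $a\land b_k\le d$ for all $k$. The closed elements $i\land b'_k$, $i\land d$ and $i\land a$ are strictly below $i$, so they are below $o$. By compactness again, there is $c\in\LL$ above $i$ such that
\[
c\le b'_k\lor b'_l\quad(k<l),\qquad c\le d\lor a,\qquad c\land b'_k,\ c\land d,\ c\land a\le o.
\]
Evaluate \eqref{W} in $\LL$ at $x=a$, $\vec y=\vec b$, $x'=c$, $\vec y\,'=\vec b\,'$ and $z=d$. Then $v=a$, $u\le d$ and $t=c$, and the right side is below $o$. So $i\le c\le o$, a contradiction.
\end{proof}

\begin{lemma}\label{junk}
$\T\notin\W$. If \eqref{W} fails under an assignment in $L(\D)$, then the assigned values generate every element of $\T$ by means of $\land$ and $\lor$.
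\end{lemma}

\begin{proof}
For the first part, take distinct coatoms $x,x',z$ with $z_*=x_*$. Let $\vec y$ list $C-\{x\}$ and $\vec y\,'$ list $C-\{x'\}$. Then $v=x$, $u\le z$ and $t=x'$, while the right side of \eqref{W} is below $x'_*$.

For the second part we work in $L(\D^\sg)$. Every element there is a join of \emph{points}, by which we mean $w$, the $c_i$, the coatoms, and the completely join-prime elements of $\D^\sg$. We claim that if a point $j\ne w$ bridges $\vec y$, then $j\in C$ and $\vec y$ lists $C-\{j\}$.

Suppose first that $j$ is some $c_i$ or belongs to $\D^\sg$. If two elements of the same piece are not above $j$, then neither is their join. So the $y_k$ lie in distinct pieces. None of them is $1$ or one of the $r+5$ or more coatoms above $j$. This leaves at most $(r+3)+|C|-(r+5)<m$ pieces, which is impossible. Thus $j$ is a coatom. A join of two elements not above $j$ cannot equal $j$, so $y_k\lor y_l=1$ for $k\ne l$. Hence the sets $\{p\in C:y_k\le p\}$ are $|C|-1$ disjoint non-empty subsets of $C$. None can have three elements, so each $y_k$ is a coatom. This proves the claim.

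Now let \eqref{W} fail, and take a point $i\le t$ that is not below its right side. Then $i$ bridges $\vec y\,'$ and $i\nle v$. Also $i\nle z\lor u$, so $u<v$. Take a point $j\le v$ with $j\nle u$. It bridges $\vec y$ and differs from $i$. So at least one of $i,j$ is not $w$. If $j\ne w$, then $\vec y$ lists $C-\{j\}$ and $v\in\{j,1\}$. But $v=1$ would give $u=1$, so $v=j$. If $i\ne w$, then in the same way $\vec y\,'$ lists $C-\{i\}$ and $t=i$. In either case the assigned values generate all of $C$, and hence all of $\T$.
\end{proof}

\begin{corollary}\label{homs}
Let $\K$ belong to $\W$ or be of the form $L(\D)$, and let $h\colon\T\to\K$ preserve $\land$ and $\lor$. Then either $h$ is constant, or $\K$ has the form $L(\D)$ and $h$ is an automorphism of its sublattice $\T$.
\end{corollary}

\begin{proof}
If $h$ is not constant then it is injective, so \eqref{W} fails in its image. Thus $\K\notin\W$, and the image includes $\T$ by Lemma \ref{junk}. As $\T$ is finite, the image equals $\T$.
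\end{proof}

\section{Reduction to one identity}\label{sec6}

Let $\sA$ be a class of serial algebras with $r$ operators, defined by finitely many bounded axioms. Let $\sK$ be the class of lattices isomorphic to $L(\D)$ for a code $\D$ with $A(\D)\in\sA$. Define
\[
\V(\sA)=\mathbf{HSP}(\W\cup\sK).
\]
The class $\W\cup\sK$ is closed under ultraproducts. We are going to show that $\V(\sA)$ is finitely based. The first step is to recognise $\sK$ by identities that may use the elements of $\T$ as constants.

\begin{lemma}\label{recog}
There is a finite set $\Gamma$ of identities with constants from $\T$, computable from the axioms of $\sA$, with these properties.
\begin{enumerate}[\rm(1)]
\item $L(\D)$ satisfies $\Gamma$ iff $A(\D)\in\sA$.
\item Every subdirectly irreducible lattice that has $\T$ as a sublattice and satisfies $\Gamma$ belongs to $\sK$.
\end{enumerate}
\end{lemma}

\begin{proof}
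By a \emph{test} on $y$ we mean a condition $y\le p$ with $p\in C$, or a condition $a\le y$ with $a\in\{w,c_0,\dots,c_r\}$. In any $L(\D)$ we have $y\lor p\in\{p,1\}$ and $y\land a\in\{0,a\}$. So Lemma \ref{tol} gives polynomials $\tau_p$ and $\tau_a$ over $\T$ that take only the values $0$ and $1$ on every $L(\D)$, and satisfy
\begin{equation}\label{tests}
y\lor p=p\lor\tau_p(y),\qquad y\land a=a\land\tau_a(y).
\end{equation}
Put the identities \eqref{tests} into $\Gamma$. Put in also, for each of these polynomials $\tau$, the identity saying that $\tau(y)$ is neutral. Recall that $b$ is neutral iff
\[
(b\land x)\lor(x\land z)\lor(z\land b)=(b\lor x)\land(x\lor z)\land(z\lor b)
\]
for all $x,z$, and that $x\mapsto(x\land b,x\lor b)$ is then an embedding into $[0,b]\times[b,1]$ \cite{Gra}. So the only neutral elements of a subdirectly irreducible lattice are $0$ and $1$. Thus if $\M$ is as in (2), each $\tau(y)$ is $0$ or $1$, and by \eqref{tests} its value determines the outcome of the corresponding test.

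Call a sentence \emph{guarded} if it says that whenever a certain Boolean combination of tests on polynomials holds, two polynomials $f,g$ are equal. In $\M$, and in every $L(\D)$, a guarded sentence is equivalent to finitely many identities. To see this, put its premiss in disjunctive normal form. For each disjunct let $b$ be the meet of the $\tau$-values that it requires to be $1$, and $b'$ the join of those it requires to be $0$. The corresponding identity is $(f\land b)\lor b'=(g\land b)\lor b'$. We may also allow a Boolean combination of tests as the conclusion, by moving its negation into the premiss and concluding that $0=1$. For $x\in\T$ the condition $y\le x$ is a conjunction of tests, since $x$ is a meet of coatoms. Hence so is $y=w$.

Say that $y$ is \emph{basic} if $y\le e$ and $y\ne w$, and that $y$ is \emph{in branch $i$} if $c_i\le y\le e_i$. Write $\gamma_iy$ for the polynomial $(y\lor c_i)\land e$. Complete $\Gamma$ by adding the identities equivalent to the following guarded sentences.
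\begin{enumerate}[(i)]
\item If $y$ is below no member of $C$, then $y=1$. If $y$ is below $p$ and no other member of $C$, then $y=p$.
\item If $y$ is below two members of $C$, then $y$ is basic, or is $w$, or is in a branch; and for each $p\in C$, $y\le p$ implies $y\le p_*$.
\item The basic elements are closed under $\land$, $\lor$ and each $\gamma_i$. They form a distributive lattice on which the $\gamma_i$ are closure operators preserving $\lor$. A basic element above $w$ is equal to $e$.
\item If $y$ is in branch $i$, then $y\land e$ is basic and $y=(y\land e)\lor c_i$.
\item The basic elements below $s$, with the operators $f_i$ of Section \ref{sec4}, satisfy the axioms of $\sA$.
\end{enumerate}
The sentences in (v) are guarded because the axioms are bounded. For a basic $y\le s$, the premiss $y=0$ is the condition $y\le0$, and the premiss $y=s$ is the test $w\le y\lor\bar s$.

Every $L(\D)$ satisfies (i)--(iv), and it satisfies (v) iff $A(\D)\in\sA$. This proves (1). For (2), the basic elements of $\M$ form a code $\D$ by (iii), since the equations concerning $0,s,\bar s$ hold in $\T$. Also $A(\D)\in\sA$ by (v). By (iv), $y\mapsto y\land e$ is an order isomorphism from branch $i$ onto the $\gamma_i$-closed elements of $\D$, with inverse $d\mapsto d\lor c_i$. Together with (i) and (ii), this gives a bijection from $\M$ to $L(\D)$.

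It remains to compare the order between different pieces. An element below $e$ is below $y$ iff it is below $y\land e$. The position of $w$ is fixed by (iii), and by \eqref{tests}, which makes it an atom. No element of branch $i$ is below $e$ or below $e_j$ for $j\ne i$, because $c_i$ is not. The elements below a coatom are given by (i) and (ii). So the bijection is an isomorphism.
\end{proof}

\begin{lemma}\label{si}
Every subdirectly irreducible member of $\V(\sA)$ belongs to $\W\cup\sK$.
\end{lemma}

\begin{proof}
Let $\M$ be such a member, not in $\W$. By J\'onsson's Lemma it is a homomorphic image of a sublattice of some $L(\D)\in\sK$. This sublattice is not in $\W$, so it includes $\T$ by Lemma \ref{junk}. The homomorphism keeps $0$ and $1$ apart, so it is injective on the simple lattice $\T$. As $\Gamma$ passes to $\M$, Lemma \ref{recog} applies.
\end{proof}

To remove the constants from $\Gamma$ we need to be able to find $\T$ in lattices that are not subdirectly irreducible.

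\begin{lemma}\label{proj}
If $\M\in\V(\sA)$ and $\M\notin\W$, then there is an injection $\T\to\M$ that preserves $\land$ and $\lor$.
\end{lemma}

\begin{proof}
We use terms in variables indexed by $C$, and write $\vec p$ for the tuple $(p)_{p\in C}$ in $\T$. Let $\sN$ be the class of pairs $(\K,\vec a)$, where $\K\in\W\cup\sK$ and $\vec a$ is a $C$-tuple from $\K$ that is not the image of $\vec p$ under an embedding of $\T$. This class is closed under ultraproducts. Let $\Theta$ be the set of all pairs $(t(\vec p),t'(\vec p))$ such that $t(\vec a)=t'(\vec a)$ for every $(\K,\vec a)\in\sN$. It is a symmetric sublattice of $\T\times\T$ containing the diagonal.

Suppose that $\Theta$ is just the diagonal. Then $(\T,\vec p)$ is in the variety generated by $\sN$. By J\'onsson's Lemma there are $(\K,\vec a)\in\sN$, a sublattice $\K_0$ of $\K$ containing $\vec a$, and a homomorphism $g\colon\K_0\to\T$ with $g(\vec a)=\vec p$. Since $\T\notin\W$, Lemma \ref{junk} shows that $\K$ has the form $L(\D)$ and that $\T\sub\K_0$. The restriction of $g$ to $\T$ is an automorphism. So $g$ maps any element below two coatoms to an element below two coatoms. As $g(a_p)=p$, each $a_p$ must itself be a coatom. Then $\vec a$ is the image of $\vec p$ under the inverse automorphism, contrary to the definition of $\sN$.

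By Lemma \ref{tol}, it follows that there are terms $t^-,t^+$ that agree throughout $\sN$ and have $t^-(\vec p)=0$ and $t^+(\vec p)=1$. For $x\in\T$ choose a term $t_x$ with $t_x(\vec p)=x$, and put $\hat t_x=(t_x\lor t^-)\land t^+$. For any tuple $\vec a$ in a member of $\W\cup\sK$, the map $x\mapsto\hat t_x(\vec a)$ is constant if we are in $\sN$, and is an embedding otherwise. So the identities
\[
\hat t_x\land\hat t_y=\hat t_{x\land y},\qquad\hat t_x\lor\hat t_y=\hat t_{x\lor y}
\]
hold in $\V(\sA)$.

Finally, $\M$ has a subdirectly irreducible image outside $\W$, which contains $\T$ by Lemma \ref{si}. Let $\vec a$ be a preimage of $\vec p$ in $\M$. Then $x\mapsto\hat t_x(\vec a)$ preserves $\land$ and $\lor$, and it is injective because $\hat t_x(\vec a)$ is mapped to $x$.
\end{proof}

\begin{theorem}\label{basis}
$\V(\sA)$ is defined by a single identity in $\land$ and $\lor$, which can be computed from the axioms of $\sA$. A lattice $L(\D)$ belongs to $\V(\sA)$ iff $A(\D)\in\sA$.
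\end{theorem}

\begin{proof}
Take variables $z_x$ for $x\in\T$, and let $\mathrm{Hom}$ be the conjunction of all the equations $z_x\land z_y=z_{x\land y}$ and $z_x\lor z_y=z_{x\lor y}$. Put $\kappa(y)=(y\lor z_0)\land z_1$. Let $\psi(a,b)$ be the conjunction of
\[
(a\lor b)\land\big((a\land b)\lor z_0\big)=a\land b
\qquad\text{and}\qquad
a\lor b\le(a\land b)\lor z_1.
\]
If $z_0=z_1$, then $\kappa$ is constant and $\psi$ is the equality relation. If $z_0=0$ and $z_1=1$, then $\kappa$ is the identity map and $\psi$ is the universal relation. Consider the finitely many quasi-identities which say that $\mathrm{Hom}$ implies the following.
\begin{enumerate}[(i)]
\item $\kappa$ preserves $\land$ and $\lor$.
\item $\psi$ is a congruence, and $\psi(z_0,z_1)$ holds.
\item If $\psi(a,b)$ and $\kappa(a)=\kappa(b)$, then $a=b$.
\item The identities of $\Gamma$ hold when each constant $x\in\T$, including $0$ and $1$, is replaced by $z_x$, and each variable $y$ by $\kappa(y)$.
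\end{enumerate}
They are valid in $\W\cup\sK$, by Corollary \ref{homs} and the fact that automorphisms of $\T$ extend to $L(\D)$. By Lemma \ref{si} they are therefore valid in $\V(\sA)$. In particular, if $L(\D)\in\V(\sA)$ then (iv) shows that it satisfies $\Gamma$, and so $A(\D)\in\sA$. The converse is immediate. This proves the second statement of the theorem.

Let $\Phi$ be the conjunction of these quasi-identities with the first-order sentence saying that either \eqref{W} holds identically, or there are distinct elements $z_x$ satisfying $\mathrm{Hom}$. By Lemma \ref{proj}, $\Phi$ is true throughout $\V(\sA)$. By the compactness theorem it follows from the lattice axioms together with a finite set $\Sigma$ of identities of $\V(\sA)$.

Let $\M$ be a subdirectly irreducible model of $\Sigma$ that is not in $\W$. Then it has distinct elements $z_x$ satisfying $\mathrm{Hom}$. By (i)--(iii), $\psi$ is a non-trivial congruence whose intersection with the congruence $\ker\kappa$ is trivial. So $\kappa$ is injective. As $\kappa(0)=\kappa(z_0)$ and $\kappa(1)=\kappa(z_1)$, we get $z_0=0$ and $z_1=1$, and $\kappa$ is the identity. By (iv) and Lemma \ref{recog}, $\M\in\sK$. Thus all subdirectly irreducible models of $\Sigma$ are in $\V(\sA)$, and so $\Sigma$ defines $\V(\sA)$.

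Since $L(\D)$ is interpreted in $\D$, the identities of $\V(\sA)$ can be enumerated effectively from the axioms of $\sA$. So $\Sigma$ can be found by searching for a proof of $\Phi$ from them.

Every term is equivalent to $0$, to $1$, or to a term without constants. Since $\V(\sA)$ contains the two-element lattice, we may assume that $\Sigma$ consists of identities $f_k=g_k$ without constants, in disjoint sets of variables. Then $\Sigma$ is equivalent to the one identity $\meet_kf_k=\meet_kg_k$, as is seen by substituting $1$ for all variables outside the $k$-th set.
\end{proof}

\section{Canonicity without elementary generation}\label{sec7}

We can now compare $\sA$ with the variety that encodes it.

\begin{theorem}\label{transfer}
Let $\sA$ be a class of serial algebras defined by finitely many bounded axioms.
\begin{enumerate}[\rm(1)]
\item $\V(\sA)$ is canonical if, and only if, $\sA$ is closed under canonical extensions.
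\item If $\V(\sA)$ is elementarily generated, and $F_n$ $(n<\omega)$ are finite frames with $F_n^+\in\sA$, then $(\prod_UF_n)^+\in\sA$ for every ultrafilter $U$ on $\omega$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1): If $\sA$ is closed under canonical extensions, then so is $\sK$, by Lemma \ref{Lsigma} and the isomorphism $A(\D^\sg)\cong A(\D)^\sg$. So is $\W$, by Lemma \ref{Wcan}. Hence $\V(\sA)$ is canonical by \eqref{gen}. Conversely, let $\V(\sA)$ be canonical and $\A\in\sA$, and put $\D=D(\A)$. Then $L(\D^\sg)\cong L(\D)^\sg\in\V(\sA)$. By Theorem \ref{basis}, $\A^\sg\cong A(\D^\sg)\in\sA$.

(2): The lattices $\LL_n=L(D(F_n^+))$ are finite members of $\V(\sA)$, and are simple by Lemma \ref{simple}. Put $F=\prod_UF_n$ and $\D=D(F^+)$. Thus $\D$ is the powerset of two disjoint copies of $F$, and its closure operators preserve all unions. As in Lemma \ref{Lsigma}, $L(\D)$ is complete. By \L o\'s's Theorem, $\prod_U\LL_n$ can be identified with its sublattice $L(\D^*)$, where $\D^*$ consists of the \emph{internal} sets, those induced by a sequence of subsets of the factors.

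Singletons and their complements are internal, so each member of $\D$ is both a join and a meet of members of $\D^*$. An element $(i,d)$ of a branch is the join of $c_i$ and the singletons included in $d$. It is also the meet of $e_i$ and the elements $(i,d_z)$ for $z\notin d$, where
\[
d_z=\{y:z\notin\gamma_i\{y\}\}.
\]
Indeed $d_z$ is internal and $\gamma_i$-closed, includes $d$, and omits $z$. So $L(\D)$ is the MacNeille completion of $\prod_U\LL_n$. By Lemma \ref{nec} it is in $\V(\sA)$, and then $F^+\cong A(\D)\in\sA$ by Theorem \ref{basis}.
\end{proof}

\begin{theorem}\label{main}
There is an identity in $\land$ and $\lor$ that is preserved by canonical extensions of lattices, but whose variety is not generated by the stable set lattices of any class of polarities closed under ultraproducts.
\end{theorem}

\begin{proof}
Take the identity that defines $\V(\sP)$, given by Theorem \ref{basis}. This variety is canonical by Theorems \ref{Pcan} and \ref{transfer}(1). It is not elementarily generated, by Theorems \ref{Pframes} and \ref{transfer}(2).
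\end{proof}

Since the translation is effective, it also limits what a description of the canonical lattice identities could achieve.

\begin{theorem}\label{undec}
It is undecidable whether a given identity in $\land$ and $\lor$ is preserved by canonical extensions of lattices.
\end{theorem}

\begin{proof}
Fix a finitely presented monoid $M$ with unsolvable word problem \cite{Post}. Use serial algebras having an operator for each generator of $M$, and two more operators $\oE$ and $\oU$. A word in the generators then denotes a composite operator. For words $u,v$, let $\sA_{u,v}$ be defined by the equations $u'x=v'x$ for the defining relations $u'=v'$ of $M$, together with the bounded axiom
\begin{equation}\label{conn}
p\lor q=1,\quad p\land q=p\land\oE q=q\land\oE p=0\quad\Longrightarrow\quad\oU p\land\oU q\land ux\le vx.
\end{equation}
By Theorems \ref{basis} and \ref{transfer}(1), it suffices to show that $\sA_{u,v}$ is closed under canonical extensions iff $u=v$ in $M$. If $u=v$ in $M$, then \eqref{conn} follows from the equations, and these are preserved.

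Suppose that $u\ne v$ in $M$. Make $M\times\Z$ a frame as follows. The generators act on the first coordinate by right multiplication, $\oE$ adds $1$ to the second coordinate, and $\oU$ relates all points with the same first coordinate. The finite unions of sets $X\times Y$, with $Y$ finite or cofinite, form a subalgebra $\A$ of the powerset algebra. The premisses of \eqref{conn} put each set $\{a\}\times\Z$ wholly inside $p$ or wholly inside $q$, so that $\oU p\land\oU q=0$. Hence $\A\in\sA_{u,v}$.

The ultrafilters of $\A$ form the set $\beta M\times(\Z\cup\{\infty\})$. On it, $\oE$ acts on the second coordinate and fixes $\infty$, while $\oU$ again relates all points with the same first coordinate. So $p=\beta M\times\Z$ and its complement $q$ satisfy the premisses of \eqref{conn} in $\A^\sg$, and $\oU p=\oU q=1$. But for $x=\{(u,0)\}\in\A$ we have $ux\nle vx$. Thus $\A^\sg\notin\sA_{u,v}$.
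\end{proof}

Returning to the setting of Fine's question, Section \ref{sec3} can be used without any encoding.

\begin{corollary}\label{bao}
There is a finitely axiomatised canonical variety of BAO's that is not generated by the powerset algebras of any elementary class of relational structures.
\end{corollary}

\begin{proof}
Take Boolean serial algebras with the operators of $\sP$ and a further operator $\oU$. Impose (P1)--(P5), the S5 axioms for $\oU$, the inequality $fp\le\oU p$ for each of the other operators $f$, and the equation
\[
\oR(-\oS p)\lor\oU(p\land\oE p)=1.
\]
The subdirectly irreducible members of the resulting variety $\V$ are the Boolean members of $\sP$, expanded by putting $\oU p=1$ for all $p\ne0$. They form a class closed under ultraproducts and, by Theorem \ref{Pcan}, under canonical extensions. So $\V$ is canonical by \eqref{gen}.

Let $\B$ be the free algebra of $\V$ on $\omega$ generators, and $\B_+$ its frame of ultrafilters. If $\V$ were generated by an elementary class, it would contain $((\B_+)^U)^+$ for every ultrafilter $U$; see \cite[Section 7]{Gold18} and \cite{GoldFine}. Each frame $F_n$ of Theorem \ref{Pframes}, with $\oU$ universal, is isomorphic to an inner subframe of $\B_+$, because $F_n^+$ is a finite homomorphic image of $\B$. So $\prod_UF_n$ is isomorphic to an inner subframe of $(\B_+)^U$, and its powerset algebra would belong to $\V$. This contradicts Theorem \ref{Pframes}.
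\end{proof}

We end by noting two limits of the method. The identity of Theorem \ref{main} is found by a proof search, and we have no useful bound on its length. Also the lattices $L(\D)$ are far from modular, so the construction does not settle whether every canonical variety of modular lattices is elementarily generated.

\end{document}
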